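\documentclass[aps,pra,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Exact low-temperature activation law for the diffusion of
one-dimensional localised Frenkel excitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the low-temperature law of phonon-assisted exciton diffusion in a
chain with weak uncorrelated diagonal disorder, taken in the continuum limit.
The exciton hops between the exact eigenstates, and no assumption is made about
their statistics or shape. The stationary quenching flux is fixed by the
resistance of the hopping network, whose exponent we find in closed form as a
function of the chain length. For long chains the diffusion coefficient obeys
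$\ln D=-(\eps_0/T)^3/12-E_a/T+o(\eps_0/T)$. Here $\eps_0=(\Delta^4/4J)^{1/3}$,
$\Delta$ is the disorder and $J$ is the hopping integral. The activation energy
$E_a=1.001\,\eps_0$ is an integral of the Airy phase up to the first zero of
the Airy function. The law follows from matching upper and lower bounds.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

The narrow absorption band of dye aggregates, discovered by
Jelley~\cite{Jelley} and Scheibe~\cite{Scheibe}, is due to Frenkel excitons.
Static disorder localises these excitons, so that at low temperature they move
by vibration-assisted hops. The question of how fast they move was sharpened by
the observation of efficient exciton-exciton annihilation in THIATS aggregates
at 5--20~K~\cite{Scheblykin}.

Malyshev, Malyshev and Dom\'{\i}nguez-Adame~\cite{MMD} simulated the rate
equation for the eigenstates of a disordered chain, with a trap as the probe.
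They found that diffusion sets in at a temperature of the order of the J-band
width and proceeds through states above the band tail. They later identified a
slower regime, confined to the tail, below about a quarter of that
width~\cite{MMD2}. Barford~\cite{Barford} has recently simulated an equation of
the same type and found subdiffusive motion at low temperature. These studies
provide energy scales and numerical curves, but no low-temperature law.

Analytical theories of one-dimensional (1D) hopping start from a simpler model.
The energies and positions of the states are independent, and all wave
functions decay at one fixed rate. The resistance of a long chain is then
controlled by rare breaks and is of Arrhenius form. This was recognised by
Kurkij\"arvi~\cite{Kurkijarvi} and made quantitative by Raikh and
Ruzin~\cite{RR} (see also Ref.~\cite{RF}). Caputo and Faggionato~\cite{CF}
proved Arrhenius bounds for models of this kind. Near the exciton band edge
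both assumptions fail, and there is no small parameter to justify them.

The aim of this paper is to find the activation law for the true eigenstates,
with its exact constants and its dependence on the chain length. We are not
aware of an earlier exact hopping exponent for the eigenstates of a 1D random
Hamiltonian.

Section~\ref{Model} defines the model, and Sec.~\ref{Qualit} gives a heuristic
argument for the answer. The result is stated and proved in
Sec.~\ref{Results}. Section~\ref{Exp} applies it to THIATS aggregates, and
Sec.~\ref{Concl} collects the conclusions.

\section{Description of the model}
\label{Model}

We start from the chain of Ref.~\cite{MMD}, with nearest-neighbour hopping
integral $-J$ and independent Gaussian site energies of standard deviation
$\Delta$. Energies are counted from the bottom of the bare band. For
$\Delta\ll J$ the states near this energy are described by
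$-J\,d^2/dx^2+V(x)$ with $\langle V(x)V(y)\rangle=\Delta^2\delta(x-y)$. In the
units of energy and length
\begin{equation}
\eps_0=(\Delta^4/4J)^{1/3}=0.630\,J(\Delta/J)^{4/3},\qquad
\ell_0=(2J^2/\Delta^2)^{1/3},
\end{equation}
the Hamiltonian becomes
\begin{equation}
H=-\frac{d^2}{dx^2}+\sqrt2\,B'(x),
\label{H}
\end{equation}
where $B$ is a standard Brownian motion. All the results below refer to this
continuum limit. Disorder averages and probabilities are denoted by $\Ex$ and
$\Prob$.

Almost surely $H$ is self-adjoint, is in the limit point case at both
infinities, and has pure point spectrum~\cite{DL}. Let $\eps_\nu$ and
$\vp_\nu$ be its eigenvalues and normalised eigenfunctions. The centre $X_\nu$
of a state is the median of $\vp_\nu^2$. The mean number of states per unit
length below the energy $\lambda$ is~\cite{FL,Halperin}
\begin{equation}
w(\lambda)=\frac{1}{\pi^2\,[\Ai^2(-\lambda)+\Bi^2(-\lambda)]}.
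\label{w}
\end{equation}

The hopping rate $W_{\mu\nu}$ from $\nu$ to $\mu$ is that of Ref.~\cite{MMD}.
In suitable time units it is the product of $|\eps_\mu-\eps_\nu|$, the overlap
$\int\vp_\mu^2\vp_\nu^2$, and the Bose factor for absorption or emission. With
$\beta=1/T$, the symmetric Miller-Abrahams conductances~\cite{MA} are
\begin{equation}
c_{\mu\nu}=W_{\mu\nu}e^{-\beta\eps_\nu}
=\kappa_{\mu\nu}\int\vp_\mu^2\vp_\nu^2\,dx,\qquad
\kappa_{\mu\nu}=\frac{\eps_\mu-\eps_\nu}{e^{\beta\eps_\mu}-e^{\beta\eps_\nu}}.
\end{equation}
The only property of $\kappa_{\mu\nu}$ that we need is
\begin{equation}
Te^{-\beta E}\le\kappa_{\mu\nu}\le(T+|\eps_\mu-\eps_\nu|)\,e^{-\beta E},
\qquad E=\max(\eps_\mu,\eps_\nu).
\label{kappa}
\end{equation}

To probe diffusion, keep the states with $X_\nu\le0$ in equilibrium at exciton
density $n_0$, and let the states with $X_\nu>L$ be perfect quenchers ($L$ is
an integer). Radiative decay is neglected. The stationary populations are
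$(n_0/Z)e^{-\beta\eps_\nu}(1-f_\nu)$, where
$Z=\int e^{-\beta\lambda}\,dw(\lambda)$ and $f$ solves the variational problem
\begin{equation}
\frac1{R_L}=\inf_f{\cal E}(f),\qquad
{\cal E}(f)=\frac12\sum_{\mu,\nu}c_{\mu\nu}(f_\mu-f_\nu)^2 .
\label{R}
\end{equation}
Here $f_\nu=0$ for $X_\nu\le0$, $f_\nu=1$ for $X_\nu>L$, and we may assume
$0\le f\le1$. The quenching flux is $n_0/(ZR_L)$. Fick's law therefore defines
the diffusion coefficient
\begin{equation}
D_L=\frac{L}{ZR_L}.
\label{D}
\end{equation}

\section{Qualitative picture}
\label{Qualit}

This section is heuristic and is not used in the proof.

\subsection{Independent states}

We adapt the optimal-break argument of Ref.~\cite{RR}. Let $\gamma(\lambda)$ be
the inverse localisation length. A hop of length $l$ at energy $\lambda$ has
conductance $e^{-\beta\lambda-2\gamma l}$. A break of resistance $e^{\beta A}$
requires each energy $\lambda<A$ to be absent over a length
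$\beta(A-\lambda)/2\gamma$. In the model (\ref{H}) the density of states $w'$
satisfies $w'=2\gamma w$~\cite{Halperin}. For independent states the
probability of the break would thus be $e^{-\beta\Phi(A)}$, where
\begin{equation}
\Phi(A)=\int_{-\infty}^A\theta(\lambda)\,d\lambda,\qquad
\theta(A)=\int_{-\infty}^A w(\lambda)\,d\lambda
=\frac1\pi\arg[\Bi(-A)+i\Ai(-A)].
\label{Phi}
\end{equation}
The argument is taken continuous and vanishing at $-\infty$. The mean
resistance is dominated by the maximum of $A-\Phi(A)$, which is reached when
$\theta(A)=1$.

\subsection{True eigenstates}

The condition $\theta=1$ says that the relevant energy range holds about one
state per localisation length. Level repulsion is therefore strong. Moreover,
decay rates fluctuate, and removing states from a region changes the decay of
all the others. Each effect should change the exponent by an amount comparable
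to the exponent itself.

Nevertheless, the estimate turns out to be exact. Label a state by its energy
and by the logarithm of its weight at a given point, in place of its position.
In these coordinates the states of a half-chain are exactly independent. The
main task is to prove that these weights control the network (\ref{R}) from
both sides, in spite of resonances and of hops between different energies.

\section{Analytical results and discussion}
\label{Results}

Let $E^*$ be the solution of $\theta(E^*)=1$, so that $-E^*$ is the first zero
of $\Ai$. Put
\begin{equation}
E^*=2.338,\qquad \alpha^*=\Phi(E^*)=1.337,\qquad
E_a=E^*-\alpha^*=\int_{-\infty}^{E^*}\lambda\,w(\lambda)\,d\lambda=1.001.
\label{const}
\end{equation}
The decimal values follow from tabulated Airy functions. Define
\begin{equation}
F(\alpha)=\max_{A:\,\Phi(A)\le\alpha}[\alpha+A-\Phi(A)]
=\begin{cases}\Phi^{-1}(\alpha),&0<\alpha\le\alpha^*,\\
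\alpha+E_a,&\alpha\ge\alpha^*.\end{cases}
\end{equation}

\medskip\noindent
{\bf Theorem.} {\it For all $\alpha_0,\eta>0$,}
\begin{equation}
\lim_{\beta\to\infty}\ \sup_{L\ge e^{\alpha_0\beta}}
\Prob\bigl(|T\ln R_L-F(T\ln L)|>\eta\bigr)=0 .
\label{main}
\end{equation}

For $\lambda\to-\infty$ one has
$w\simeq\pi^{-1}|\lambda|^{1/2}\exp(-4|\lambda|^{3/2}/3)$. Laplace's method at
$\lambda=-\beta^2/4$ gives $\ln Z=\beta^3/12+O(\ln\beta)$. Hence, in
probability and uniformly in $L\ge e^{\alpha^*\beta}$,
\begin{equation}
\ln D_L=-\frac{\beta^3}{12}-E_a\beta+o(\beta).
\label{law}
\end{equation}

We first prove three auxiliary lemmas and then the two bounds. The letters
$C,c$ denote positive constants that may change from line to line and never
depend on $\beta$ or $L$.

\subsection{States of a half-chain}

Cut the chain at a point $x$ by a Dirichlet condition. A normalised
eigenfunction $\chi_i$ of either half has an energy $\lambda_i$ and a weight
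$q_i=\chi_i'(x)^2$. Let $\mu_\pm=\sum_iq_i\delta_{\lambda_i}$ be the spectral
measures of the right and left halves. Their Weyl functions are
$m_\pm(z)=\pm\psi_\pm'(x)/\psi_\pm(x)$, where $\psi_\pm$ solves $H\psi=z\psi$
and is square integrable at $\pm\infty$. The halves are independent and equally
distributed. The Green function of the full chain is
$G(x,x;z)=-1/(m_++m_-)$.

For ${\rm Im}\,z\ge0$ let $\Omega(z)=(d/dz)\ln[\Bi(-z)+i\Ai(-z)]$, and extend
it to ${\rm Im}\,z<0$ by conjugation. In the upper half-plane $\Omega$ has no
poles, behaves as $i\sqrt z$, and has boundary values
${\rm Im}\,\Omega=\pi w$. Therefore
\begin{equation}
\Omega'+\Omega^2+z=0,\qquad
\frac{\Omega(z)-\Omega(z')}{z-z'}
=\int\frac{w(\lambda)\,d\lambda}{(\lambda-z)(\lambda-z')}.
\label{Omega}
\end{equation}

The next lemma is a tool. It is the continuum counterpart of a known property
of random Jacobi matrices~\cite{DE,NTT}, and was suggested by the relation of
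these matrices to the Toda chain~\cite{Spohn}.

\medskip\noindent
{\bf Lemma 1.} {\it The points $(\lambda_i,q_i)$ of each half form a Poisson
process of intensity $w(\lambda)q^{-1}e^{-q}\,d\lambda\,dq$, and}
\begin{equation}
m_\pm(z)=\Omega(z)+\int\frac{\mu_\pm(d\lambda)-w(\lambda)\,d\lambda}{\lambda-z}.
\label{m}
\end{equation}

{\it Proof.} Take a finite set of non-real points $z_j$, closed under
conjugation. As the cut moves to the left, $m_j=m_+(z_j)$ obeys the Riccati
equation $dm_j=(z_j+m_j^2)\,dx-\sqrt2\,dB$. This diffusion does not explode. By
the limit point property it forgets its initial condition, so its stationary
law is unique. It suffices to show that the law defined by (\ref{m}) and the
Poisson process is stationary.

Choose $a_j$ such that $h(\lambda)=\sum_ja_j/(\lambda-z_j)$ is imaginary for
real $\lambda$. The characteristic function $\Psi=\Ex\exp\sum_ja_jm_j$ of that
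law is given by
\[
\ln\Psi=\sum_ja_j\Omega(z_j)-\int w\,[\ln(1-h)+h]\,d\lambda .
\]
Write $\partial_j=\partial/\partial a_j$. The mean of the generator applied to
$\exp\sum_ja_jm_j$ equals $\Psi$ times
\begin{equation}
\Bigl(\sum_ja_j\Bigr)^2+\sum_ja_j
\bigl[z_j+(\partial_j\ln\Psi)^2+\partial_j^2\ln\Psi\bigr].
\label{gen}
\end{equation}
For generic $a_j$ we have $(1-h)^{-1}=1+\sum_lb_l/(\lambda-r_l)$, with non-real
$r_l$ and $b_l=-1/h'(r_l)$. This function vanishes at each $z_j$. Together with
(\ref{Omega}) this gives $\partial_j\ln\Psi=\sum_lb_l\Omega(r_l)/(r_l-z_j)$.
Since $h(r_l)=1$, we also have
$\sum_ja_j/[(r_l-z_j)(r_{l'}-z_j)]=\delta_{ll'}/b_l$. Consequently
\begin{align*}
\sum_ja_j(\partial_j\ln\Psi)^2&=\sum_lb_l\,\Omega(r_l)^2,\\
\sum_ja_j\,\partial_j^2\ln\Psi
&=-\int w\,\frac{h'}{(1-h)^2}\,d\lambda=\sum_lb_l\,\Omega'(r_l),\\
\Bigl(\sum_ja_j\Bigr)^2+\sum_ja_jz_j&=\sum_lb_lr_l .
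\end{align*}
The last line compares the coefficients of $\lambda^{-2}$ in $(1-h)^{-1}$. By
(\ref{Omega}), expression (\ref{gen}) vanishes. The law thus solves the
stationary Fokker-Planck equation. For a well-posed diffusion this implies
stationarity (Echeverr\'{\i}a's theorem~\cite{EK}). \hfill$\square$

\subsection{Local estimates and localisation}

For an interval ${\cal I}$, let $\zeta\ge1$ be the least number such that
$|{\cal I}|\le e^\zeta$ and
\[
|B(x)-B(y)|\le\zeta^{4/3}|x-y|^{1/3}
\]
whenever $|x-y|\le1$ and $x,y$ are within distance 2 of ${\cal I}$. The H\"older
norm of $B$ has Gaussian tails, so that
\begin{equation}
\Prob(\zeta>u)\le C(1+|{\cal I}|)\exp(-cu^{8/3}),\qquad
u\ge\max(1,\ln|{\cal I}|).
\label{zeta}
\end{equation}

We write $|\vp|_y^2=\vp(y)^2+\vp'(y)^2$. The Dirichlet restriction of $H$ to an
interval $I$ is $H_I$, and its Green function is $G_I$. The solution of
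$H\psi=\eps\psi$ with $\psi(y)=0$ and $\psi'(y)=1$ is $\psi_y(x;\eps)$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $k\ge\zeta$ and $K=C_0\zeta^2$, where $C_0$ is a large
constant. The following hold in ${\cal I}$.}
\begin{enumerate}
\item[(a)] {\it A solution with $|\eps|\le k^2$ satisfies
$|\vp|_{y'}\le e^{Ck(1+|y-y'|)}|\vp|_y$. Also $|\vp|_y^2\le Ck^3\int\vp^2$, the
integral being over either unit interval adjacent to $y$, and
$|\vp(x)|\ge e^{-Ck}|\vp|_y$ on at least two thirds of $[y,y+1]$.}
\item[(b)] {\it For $H$ and for any $H_I$ with $|I|\ge1$,
$\sum_{|\eps_\nu|\le k^2}[k^2\vp_\nu(y)^2+\vp_\nu'(y)^2]\le Ck^3$. Hence
$\sum_\nu\vp_\nu(y)^2/(1+|\eps_\nu|)\le C\zeta$.}
\item[(c)] {\it $H_{\cal I}\ge-C\zeta^2$. The sum
$\sum_{\eps_\nu<-K}|\eps_\nu|\int_{\cal I}\vp_\nu^2$ is below any prescribed
constant if $C_0$ is large enough.}
\item[(d)] {\it Let $I=[y,y']$, $|I|\ge1$, and let $\eps\in[-K,K]$ be at
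distance at least $d\le1$ from the spectrum of $H_I$. Then $G_I$, its first
derivatives and its mixed derivative are bounded by $C\zeta^3/d$. The transfer
matrix across $I$ has norm at most $C(\zeta^3/d)^2|\psi_y(y';\eps)|$.}
\item[(e)] {\it Below the spectrum of $H_I$,
$\partial_\eps\ln|\psi_y(y';\eps)|=-\Tr(H_I-\eps)^{-1}<0$, and
$\psi_y(x)/\psi_y(y')$ increases with $\eps$ for $x\in I$. If $|I|\ge1$,
$|\eps|\le K$ and $H_I\ge\eps+g$, then
$|\psi_y(y';\eps)|\ge\exp(\sqrt g\,|I|/2-C_g\zeta)$.}
\end{enumerate}

{\it Proof.} Integration by parts gives
\[
\vp'(x)-\vp'(y)=-\eps\int_y^x\vp
+\sqrt2\,[B(x)-B(y)]\vp(x)-\sqrt2\int_y^x[B-B(y)]\vp' .
\]
On an interval of length $c/k$, $B$ varies by at most $c^{1/3}k$. For small $c$
the variation of $\vp'$ is thus a small fraction of $\sup(k|\vp|+|\vp'|)$, and
$\vp$ is nearly linear. This gives (a). The same estimate with a source term
gives $k|u(y)|+|u'(y)|\le Ck^{3/2}\|u\|$ whenever $\|Hu\|\le k^2\|u\|$. Applied
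to the spectral subspace $|\eps|\le k^2$, it proves (b).

Integration by parts on the same intervals gives
$|\sqrt2\int u^2dB|\le\frac12\int u'^2+C\zeta^2\int u^2$, which is the first
part of (c). For $\eps\le-k^2\le-K$, apply this inequality to $\vp$ times a
weight that decays at rate $k/2$ outside ${\cal I}$ and is cut off at unit
distance. It shows that $\int_{\cal I}\vp^2$ is at most $Ce^{-k/2}$ times the
integral over the enlarged interval. Summation with (b) completes (c).

In (d), the bound on $G_I$ follows from (b). In each variable $G_I$ is a
solution on either side of the diagonal, so the derivatives are controlled as in
(a). For $x\le x'$ one has $G_I(x,x')=-\psi_y(x)\psi_{y'}(x')/\psi_y(y')$. The
mixed derivatives at the end points then bound $1/\psi_y(y')$ and the ratios of
the diagonal entries of the transfer matrix to $\psi_y(y')$. The unit
determinant bounds the remaining entry.

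In (e), $\psi_y(y';\eps)$ is the characteristic determinant of $H_I$, and the
trace grows with $I$. The last claim follows from (a) and the Combes-Thomas
bound~\cite{CT}, $\|e^{ax}(H_I-\eps)^{-1}e^{-ax}\|\le(g-a^2)^{-1}$, with
$|a|=\sqrt g/2$. \hfill$\square$

\medskip
We also need localisation in a form that is uniform in energy. The proof uses
the standard methods of fractional moments~\cite{AM} and spectral
averaging~\cite{SW}.

\medskip\noindent
{\bf Lemma 3.} {\it For $k\ge2$ and $x\ge0$,}
\begin{equation}
\Ex\sum_{|\eps_\nu|\le k^2,\ 0\le X_\nu<1}\ \int_{|y|>x}\vp_\nu^2\,dy
\le k^C\exp(-x/k^C).
\label{loc}
\end{equation}

{\it Proof.} Let $|\lambda|\le k^2$ and $0\le\delta\le1$. In the characteristic
function of Lemma 1, keep only a fixed energy interval on which $\int w=2$. This
gives
\[
\bigl|\Ex\,e^{ium_\pm(\lambda+i\delta)}\bigr|\le(1+u^2/Ck^4)^{-1},\qquad u>0 .
\]
Hence $m=m_+(\lambda)$ has a density bounded by $Ck^2$. Moreover,
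$G(0,0)=i\int_0^\infty e^{iu(m_++m_-)}du$. After averaging over the left half
alone, the measure $\sum_\nu\vp_\nu(0)^2\delta_{\eps_\nu}$ therefore has density
at most $Ck^2$ on $[-k^2,k^2]$.

Normalise $\psi_+(0)=1$. Then
$m'=\int_0^\infty\psi_+^2=\sum_iq_i/(\lambda_i-\lambda)^2$. Treating the terms
with $|\lambda_i-\lambda|\le1$ separately, Lemma 1 gives
$\Ex(m')^{1/4}\le Ck$. By Lemma 2(a), $|m|$ also has a small moment bounded by
$k^C$. Together with the density bound, this shows that $|v_1m-v_2|^{-1}$ has a
small moment bounded by $k^C$, uniformly over unit vectors $v$.

Let $\psi$ be the solution with initial data $v$. Constancy of the Wronskian
gives $|v_1m-v_2|\le|\psi|_y|\psi_+|_y$. By Lemma 2(a) on $[0,N]$,
\[
\sum_{y=0}^{N-1}|\psi|_y^{-2}\le C\max(k,\zeta)^3\,m'/(v_1m-v_2)^2 .
\]
For a small fixed $s>0$, concavity and H\"older's inequality yield
$N^{-1}\sum_y\Ex|\psi|_y^{-2s}\le N^{-s}(k\ln N)^C$. This is at most $1/2$ when
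$N$ is a large power of $k$. So for each $v$ there is a $y<N$ with
$\Ex|\psi|_y^{-2s}\le1/2$. Iterating with the Markov property,
\[
\Ex\bigl(\max_{0\le y\le x}|\psi|_y\bigr)^{-2s}\le2^{-\lfloor x/N\rfloor}.
\]

Apply this to $\psi_+$, followed from $x$ back to $0$. Its direction at $x$ is
independent of the noise in $[0,x]$. Lemma 2(a) and H\"older's inequality show
that the ratio $\varrho_\lambda(x)=\int_x^\infty\psi_+^2/\int_0^\infty\psi_+^2$
has mean at most $k^Ce^{-x/k^C}$. This ratio depends only on the right half, and
$\int_x^\infty\vp_\nu^2\le\varrho_{\eps_\nu}(x)$. The density bound for the
spectral measure now gives
\[
\Ex\sum_{|\eps_\nu|\le k^2}\vp_\nu(0)^2\int_x^\infty\vp_\nu^2\le k^Ce^{-x/k^C}.
\]
Replace the origin by $y$, integrate over $y\le1$, and use
$\int_{-\infty}^1\vp_\nu^2\ge1/2$ for $X_\nu<1$. This bounds the right tail for
$x\ge2$, and the left tail is symmetric. For $x<2$, use the mean number of
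states $w(k^2)\le Ck$. \hfill$\square$

\subsection{Upper bound on the resistance}
\label{Upper}

Fix $A\le E^*$ and $\eta>0$, and put $s=\theta(A)\le1$. Choose levels
$E_j=E_0+jg$, $j=0,\dots,n$, with $g<1$. Define the windows
$\Lambda_j=(E_j-3g,E_j-2g]$ and the numbers $\theta_j=\int_{\Lambda_j}w$ and
$p_j=\theta_j/\sum_i\theta_i$. Taking $g$ small, $E_0$ very negative and $E_n$
slightly above $A$, we can arrange that
\begin{equation}
sp_j<\theta_j,\qquad
s\sum_jp_jE_j\le\int_{-\infty}^A\lambda w\,d\lambda+\frac\eta2
=sA-\Phi(A)+\frac\eta2 .
\label{pj}
\end{equation}
Constants in this subsection may depend on these choices.

Call an integer $a$ an {\it anchor} if $H_{[a,a+1]}$ has an eigenvalue below
$E_0-g$. These events are independent and have positive probability. Let $a<b$
be consecutive anchors, and take $\zeta$ and $K$ for the block
${\cal I}=[a,b+1]$. In this subsection $\lesssim$ means an inequality up to a
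factor $e^{C\zeta^2}$. Let $Q$ be the part of ${\cal E}(f)$ obtained by
restricting the overlap integrals to ${\cal I}$.

{\it Step 1: open points.} An integer $y\in[a,b]$ is {\it open at level} $j$ if
\[
\sum_{-K\le\eps_\nu\le E_j}|\vp_\nu|_y^2\ge e^{-C_1\zeta}.
\]
Suppose that every unit cell of an interval $I$ has an end that is not open. For
a normalised $u$ supported in $I$, Lemma 2(a,c) gives
\[
\langle u,(H-E_j)u\rangle\ge-\sum_{\eps_\nu\le E_j}(E_j-\eps_\nu)\int_I\vp_\nu^2
\ge-g,
\]
provided $C_0$ and then $C_1$ are large. Hence anchors are open at all levels.
Also, $H_{[y,y']}\ge E_j-g$ if $y$ and $y'\ge y+2$ are consecutive open points
at level $j$.

{\it Step 2: links.} Let $u_j(y)$ be the average of $f_\nu$ over the states with
$\eps_\nu\le E_j$, with weights $\omega_\nu=e^{\eps_\nu}|\vp_\nu|_y^2$. By
Lemma 2(a),
$\int_y^{y+1}\vp_\mu^2\vp_\nu^2\ge e^{-C\zeta}\omega_\mu\omega_\nu$ for such
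states. With (\ref{kappa}) this gives
\[
Q\gtrsim Te^{-\beta E_j}\Bigl(\sum_\mu\omega_\mu\Bigr)
\sum_\nu\omega_\nu[f_\nu-u_j(y)]^2 .
\]
At an open point $\sum_\mu\omega_\mu\gtrsim1$. If $y$ is open at level $i$ and
$y'$ is open at level $j\ge i$, it follows that
\begin{equation}
Q\gtrsim Te^{-\beta E_j}\,S\,[u_i(y)-u_j(y')]^2,\qquad
S=\sum_{-K\le\eps_\nu\le E_i}\min(|\vp_\nu|_y^2,|\vp_\nu|_{y'}^2).
\label{link}
\end{equation}
Call the pair {\it short} if $|y-y'|\le C_2\zeta$, and {\it long} otherwise. For
a short pair $S\gtrsim1$, by Lemma 2(a).

{\it Step 3: crossing a long gap.} Let $I=[y,y']$ be a long pair of consecutive
open points at level $j$. Let $x\in I$ be an integer at least $C_2\zeta/3$ from
both ends. Denote by $q_j^\pm(x)$ the largest weights in $\Lambda_j$ of the two
halves cut at $x$. We claim that, for large $C_2$,
\begin{equation}
S\gtrsim q_j^+(x)\,q_j^-(x).
\label{key}
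\end{equation}

Let $\chi_\pm$ and $\lambda_\pm$ be the corresponding states and energies, and
abbreviate the weights as $q^\pm$. By symmetry we may assume
$\lambda_-\le\lambda_+$. Step 1 gives $H_I\ge\lambda_++g$. Put
\[
\delta=\frac{g/2}{1+\Tr(H_I-\lambda_+)^{-1}}\ge e^{-C\zeta}.
\]
Green's formula gives
$|\langle\vp_\nu,\chi_+\rangle|=\sqrt{q^+}\,|\vp_\nu(x)|/|\eps_\nu-\lambda_+|$.
Expand $\chi_+(y')=\sqrt{q^+}\,\psi_x(y';\lambda_+)$ in the $\vp_\nu$. By
Lemma 2(b), the states with $|\eps_\nu-\lambda_+|>\delta$ contribute at most
$\sqrt{q^+}\,C\zeta/\delta$. By Lemma 2(e), this is less than half of the total
if $C_2$ is large. The Cauchy-Schwarz inequality for the remaining states gives
\[
\sum_{|\eps_\nu-\lambda_+|\le\delta}\vp_\nu(y')^2
\ge\tfrac14\,q^+\psi_x(y';\lambda_+)^2 .
\]
Apply Lemma 2(d,e) to $[y,x]$ and $[x,y']$. At these energies the transfer
matrix across $I$, and hence its inverse, has norm
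$\lesssim|\psi_x(y;\lambda_+)\psi_x(y';\lambda_+)|$. Therefore
\[
S\gtrsim\frac{q^+}{\psi_x(y;\lambda_+)^2}\ge\frac{q^+}{\psi_x(y;\lambda_-)^2}
=\frac{q^+q^-}{\chi_-(y)^2}\gtrsim q^+q^- ,
\]
where the last step uses Lemma 2(b). This proves (\ref{key}).

{\it Step 4: nested gaps.} Put $U=|u_0(b)-u_0(a)|$. Start with the pair $(a,b)$
at level 0. Given a pair at level $j$ across which $u_j$ changes by
$\gtrsim U$, select within it the pair of consecutive open points with the
largest change. This change is still $\gtrsim U$, because
$|{\cal I}|\le e^\zeta$. There are three possibilities.
\begin{enumerate}
\item[(i)] The selected pair is short. We stop, and (\ref{link}) gives
$Q\gtrsim Te^{-\beta E_j}U^2$.
\item[(ii)] It is long, and $|u_{j+1}-u_j|$ at one of its ends exceeds a quarter
of the change. We stop, and (\ref{link}) gives
$Q\gtrsim Te^{-\beta E_{j+1}}U^2$.
\item[(iii)] Otherwise we continue with this pair at level $j+1$, or stop if
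$j=n$.
\end{enumerate}
The procedure produces nested long pairs at levels $0,\dots,l-1$. Unless
$l=n+1$, it also gives $Q\gtrsim Te^{-\beta E_l}U^2$. Let $x$ be an integer
nearest to the middle of the innermost long pair, or $x=a$ if there is none.
Inequality (\ref{key}) holds at this same $x$ for every $j<l$. The last bound on
$Q$ covers every $j\ge l$. Thus
\begin{equation}
U^2\le Q\sum_{x=a}^{b-1}r_x,\qquad
r_x=\beta\,e^{C\zeta^2}\min_j
\frac{e^{\beta E_j}}{\min[1,q_j^+(x)q_j^-(x)]}.
\label{rx}
\end{equation}

{\it Step 5: averaging.} The sequence $r_x$ is stationary. Block lengths have
exponential tails, and $8/3>2$ in (\ref{zeta}). Hence $e^{C\zeta^2}$ has all
moments. By Lemma 1 the $q_j^\pm(x)$ are independent for fixed $x$, and
$\Prob(q_j^\pm<u)\le Cu^{\theta_j}$. Bound the minimum over $j$ by the geometric
mean with weights $p_j$. H\"older's inequality and (\ref{pj}) then give, for
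large $\beta$,
\begin{equation}
\Ex\,r_x^s\le\exp\{\beta[sA-\Phi(A)+\eta]\}.
\label{mom}
\end{equation}

Finally, consider the last anchor before $-L$ and the first anchor after $2L$.
The weights that define $u_0$ are translation covariant and independent of
$\beta$. So, with probability tending to one as $L\to\infty$, these anchors lie
in $[-2L,3L]$, and $u_0$ is below $1/4$ at the first and above $3/4$ at the
second, for every admissible $f$. Each unit cell belongs to at most two blocks.
Summing (\ref{rx}) with the Cauchy-Schwarz inequality gives
$R_L\le8\sum_{x=-2L}^{3L}r_x$. Since $(\sum r_x)^s\le\sum r_x^s$, Markov's
inequality shows that with probability tending to one
\begin{equation}
T\ln R_L\le A+\frac{\alpha-\Phi(A)+2\eta}{\theta(A)},\qquad\alpha=T\ln L .
\label{up}
\end{equation}
The choice $A=\min[\Phi^{-1}(\alpha),E^*]$ gives the upper bound in
(\ref{main}). Finitely many values of $A$ suffice for a given accuracy, so the
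bound is uniform in $\alpha\ge\alpha_0$.

\subsection{Lower bound on the resistance}

Define the weighted conductance across a point $y$ by
\[
\Gamma(y)=\sum_{X_\mu\le y<X_\nu}(1+X_\nu-X_\mu)\,c_{\mu\nu}.
\]
Take distinct integers $y_1,\dots,y_N$ in $(0,L)$ and use the trial function
$f_\nu=N^{-1}\#\{i:y_i<X_\nu\}$. A pair of states is separated by at most
$1+|X_\nu-X_\mu|$ of these points. This gives a variant of the Nash-Williams
inequality~\cite{NW},
\begin{equation}
R_L\ge N/\max_i\Gamma(y_i).
\label{series}
\end{equation}

Fix $A$ and a small $\eta>0$. Put $t=\beta/2$, and let $M$ be the integer part
of a large fixed power of $\beta$. We construct an event in $[-M,M]$ that forces
$\Gamma(0)\le e^{-\beta(A-C\eta)}$. A constant multiplying $\eta$ will not
depend on $\eta$.

{\it Step 1: regular configurations.} Put
$\bar\zeta(y)=\beta^{0.45}+\ln(1+|y|)$. By (\ref{zeta}) and the tail of $w$, the
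following holds except with probability $\exp(-c\beta^{1.2})$: the unit cell at
each $y$ has $\zeta\le\bar\zeta(y)$, and every state has
$\eps_\nu\ge-\bar\zeta(X_\nu)^2$. In $[-M,M]$ we may then use Lemma 2 with
$\zeta=2\beta^{0.45}$.

Write $\Gamma(0)$ as a sum over $\mu,\nu$ and an integral over $x$. Call a term
{\it remote} if $|x|>M/2$ or if one of its centres is outside $[-M/4,M/4]$. Let
$\rho$ be the larger of the distances from $x$ to the two centres. Since the
centres lie on opposite sides of the origin, $|x|\le\rho$ and
$X_\nu-X_\mu\le2\rho$. A remote term therefore has $\rho\ge M/8$.

Let $\eps$ be the energy of the more distant state. By (\ref{kappa}) and
Lemma 2(a--c), the sum over its partner is at most
$e^{-\beta\eps}[\bar\zeta(\rho)+|\eps|]^C$. Now apply Lemma 3 in dyadic ranges
of $\rho$ and $|\eps|$. On the event above, the mean of the remote terms is at
most
\[
\sum_{\rho\ge M/8}\exp[C\beta\bar\zeta(2\rho)^2-\rho^{c}]\le e^{-\beta^4},
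\]
if the power defining $M$ is large. Lemma 3 also controls the tails of the {\it
near} states, those with $|X_\nu|\le M/4$ and $\eps_\nu\le A$. By Markov's
inequality there is an event ${\cal G}$, failing with probability at most
$\exp(-\beta^{1.1})$, on which all of the following hold:
\begin{itemize}
\item the bounds involving $\bar\zeta$ are valid;
\item the remote terms total at most $e^{-\beta^2}$;
\item each near state has weight at most $e^{-\beta^3}$ outside $[-M/2,M/2]$.
\end{itemize}

{\it Step 2: the break.} Cut the chain at $0$. Let $m_>(z)$ be $m_+(z)+m_-(z)$
minus the terms $q_i/(\lambda_i-z)$ with $\lambda_i\le A$. It depends only on
the Poisson points above $A$, and it increases on $(-\infty,A)$. Put
$Y=4\theta(A)$ and impose three conditions on the points of both halves:
\begin{enumerate}
\item[(i)] no point has $\lambda_i\le A$ and $q_i>e^{-(t+1)(A-\lambda_i)}$;
\item[(ii)] $\sum_{\lambda_i\le A}q_ie^{(t+1)(A-\lambda_i)}\le Y$;
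\item[(iii)] $m_>(A-\eta)\le-1-Y/\eta$.
\end{enumerate}
For $u\le1$ one has $\int_u^\infty q^{-1}e^{-q}dq\le1+\ln(1/u)$. So (i) has
probability at least $ce^{-\beta\Phi(A)}$. Given (i), the sum in (ii) has mean
at most $Y/2$, so (ii) holds with probability at least $1/2$. Condition (iii) is
independent of the other two and of $\beta$. It has positive probability,
because $\int^\infty w\,d\lambda/\lambda$ diverges, and suppressing the weights
in a long energy interval makes (\ref{m}) as negative as we wish.

Consider an eigenstate with $\eps_\nu\le E\le A-\eta$ and $\vp_\nu(0)\ne0$. It
satisfies the matching condition $m_+(\eps_\nu)+m_-(\eps_\nu)=0$. By (ii), the
points with $E+\eta<\lambda_i\le A$ contribute at most $Y/\eta$ to this sum. By
(iii) it follows that $\sum_{\lambda_i\le E+\eta}q_i/(\lambda_i-\eps_\nu)\ge1$.
Choose the signs of the $\chi_i$ so that
$\langle\chi_i,\vp_\nu\rangle=\sqrt{q_i}\,\vp_\nu(0)/(\lambda_i-\eps_\nu)$. Then
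$|\vp_\nu(0)|\le|\langle v,\vp_\nu\rangle|$, where
$v=\sum_{\lambda_i\le E+\eta}\sqrt{q_i}\,\chi_i$. Bessel's inequality and (ii)
give
\[
\sum_{\eps_\nu\le E}\vp_\nu(0)^2\le\|v\|^2\le Ye^{-(t+1)(A-\eta-E)} .
\]

Use this bound and (ii) at low energies, and Lemma 2(b) at higher ones. On
${\cal G}$ and for large $\beta$ we obtain
\begin{equation}
\sum_\nu e^{-t\eps_\nu}\vp_\nu(0)^2\le e^{-t(A-2\eta)},\qquad
\int e^{-t\lambda}\mu_\pm(d\lambda)\le e^{-t(A-2\eta)}.
\label{heat}
\end{equation}
These three quantities are heat kernels at the origin or their boundary
derivatives. By the Feynman-Kac formula they decrease when Dirichlet walls are
added or the potential is raised. Let ${\cal B}$ be the event that (\ref{heat})
holds for the operators on $[-M,M]$, $[0,M]$ and $[-M,0]$. We have shown that
$\Prob({\cal B}\cap{\cal G})\ge ce^{-\beta\Phi(A)}$, with $c$ depending on $A$
and $\eta$.

{\it Step 3: removing resonances.} Put $d=M^{-6}$. Let ${\cal N}$ be the event
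that the levels below $A$ of $H_{[-M,0]}$ are at least $2d$ away from those of
$H_{[0,M]}$. On ${\cal G}$ each half has at most $M^2$ such levels.

Raise the potential on $[0,M]$ by a constant $\sigma\in[0,1/M]$. This preserves
${\cal B}$ and shifts the levels of the right half rigidly. The values of
$\sigma$ that violate ${\cal N}$ have measure at most $4dM^4<1/(2M)$. Hence, for
some fixed $\sigma$, the shifted potential belongs to ${\cal B}\cap{\cal N}$
with probability at least $\Prob({\cal B}\cap{\cal G})/2$. Since
$\sigma^2M\le1$, each moment of the Cameron-Martin density of the shift is
bounded. H\"older's inequality gives
\begin{equation}
\Prob({\cal B}\cap{\cal N})\ge e^{-\beta[\Phi(A)+C\eta]}.
\label{prob}
\end{equation}
The event ${\cal B}\cap{\cal N}$ depends only on the noise in $[-M,M]$.

{\it Step 4: conductance of the break.} Assume
${\cal B}\cap{\cal N}\cap{\cal G}$. From now on $\lesssim$ means an inequality
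up to a factor $e^{C\eta\beta}$. By (\ref{kappa}) and Lemma 2, the non-remote
terms of $\Gamma(0)$ that involve an energy above $A-C_3\eta$ sum to
$\lesssim e^{-\beta A}$. Here $C_3$ is a large constant.

It remains to treat near states with $X_\mu\le0<X_\nu$ and
$E=\max(\eps_\mu,\eps_\nu)\le A-C_3\eta$. By Lemma 2(b), the number of such
pairs is polynomial in $\beta$. Put
\[
\tau=e^{-t(A-E)/2}.
\]
As $E\ge-C\beta^{0.9}$, errors of size $e^{-\beta^2}$ are negligible compared
with $\tau^2$.

Cut off a near state smoothly at $\pm M$. It then solves the eigenvalue equation
of $H_{[-M,M]}$ up to a negligible error. Expand it in the eigenfunctions of
that operator. By Lemma 2(b), those above $E+\eta$ contribute negligibly at the
origin. The others are controlled by the first inequality defining ${\cal B}$.
Thus
\begin{equation}
|\vp_\mu(0)|,\ |\vp_\nu(0)|\lesssim\tau .
\label{origin}
\end{equation}

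Write $\psi(x)=\psi_0(x;E)$. We claim that there is a $y\in[1,M/2]$ such that
\begin{equation}
H_{[0,y]}\ge E+\eta,\qquad\psi(y)\gtrsim1/\tau .
\label{barrier}
\end{equation}
If $\psi_0(x;E+\eta)$ has no zero in $(0,M/2]$, take $y=M/2$ and use Lemma 2(e).
Otherwise let $x_1$ be its first zero. This solution is then the ground state on
$[0,x_1]$. Domain monotonicity of the heat kernel and ${\cal B}$ give
\[
\frac{e^{-t(E+\eta)}}{\int_0^{x_1}\psi_0(x;E+\eta)^2dx}\le e^{-t(A-2\eta)} .
\]
Choose $y$ at the maximum of this ground state and use
$\psi(y)\ge\psi_0(y;E+\eta)$. By Lemma 2(a), $y\ge1$ if $C_3$ is large. This
proves (\ref{barrier}).

On $[0,y]$, express $\vp_\nu$ through its two boundary values. By
(\ref{origin}) and Lemma 2(b,d,e), $|\vp_\nu(x)|\lesssim\tau+\psi(x)/\psi(y)$.
Beyond $y$ we have $|\vp_\nu|\lesssim1$. Writing $\bar x=\min(x,y)$, we get
\begin{equation}
|\vp_\nu(x)|\lesssim\tau\,[1+\psi(\bar x)],\qquad0\le x\le M/2 .
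\label{grow}
\end{equation}

The energy $\eps_\mu$ must be within $d$ of a level of $H_{[-M,0]}$. Otherwise
Lemma 2(d) and (\ref{origin}) would give $|\vp_\mu|\lesssim\tau$ on $[-M,0]$,
which for large $C_3$ contradicts $X_\mu\le0$. By ${\cal N}$, the energy
$\eps_\mu$ is then at least $d$ away from the spectrum of $H_{[0,M]}$.

Up to a negligible term, $\vp_\mu(x)=\vp_\mu(0)\phi(x)$ on $[0,M]$, where $\phi$
is the solution with $\phi(0)=1$ and $\phi(M)=0$. Lemma 2(d) bounds both
$\phi(x)$ and
\[
\psi_0(\bar x;\eps_\mu)\,\phi(x)=G_{[0,M]}(\bar x,x;\eps_\mu)
\]
by a power of $\beta$. Also $\psi_0(\bar x;\eps_\mu)\ge\psi(\bar x)$ by
Lemma 2(e). Hence $|\vp_\mu(x)|\lesssim\tau/[1+\psi(\bar x)]$, again up to a
negligible term.

Multiplying by (\ref{grow}) gives $|\vp_\mu\vp_\nu|\lesssim\tau^2$ on $[0,M/2]$.
The mirror argument, with $\mu$ and $\nu$ interchanged, covers $[-M/2,0]$. Each
pair therefore contributes $\lesssim e^{-\beta E}\tau^4=e^{-\beta A}$. We
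conclude that $\Gamma(0)\le e^{-\beta(A-C\eta)}$.

{\it Step 5: counting the breaks.} Divide $(0,L)$ into disjoint boxes of length
$2M$. The translates of ${\cal B}\cap{\cal N}$ in different boxes are
independent. Suppose that $\alpha=T\ln L$ exceeds $\Phi(A)$ by a large multiple
of $\eta$. By (\ref{prob}) and Chebyshev's inequality, at least
$e^{\beta[\alpha-\Phi(A)-C\eta]}$ boxes contain a break, with probability
tending to one. The mean number of boxes in which the translate of ${\cal G}$
fails is at most $L\exp(-\beta^{1.1})$, which is negligible in comparison.
Inequality (\ref{series}) then gives
\[
T\ln R_L\ge\alpha+A-\Phi(A)-C\eta
\]
with probability tending to one. Optimising over a finite set of values of $A$
gives the lower bound in (\ref{main}), uniformly in $\alpha\ge\alpha_0$. The
theorem is proved. \hfill$\square$

\subsection{Discussion}

In the original units,
\begin{equation}
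E_a=0.63\,J(\Delta/J)^{4/3},\qquad E^*=1.47\,J(\Delta/J)^{4/3},
\end{equation}
both counted from the bottom of the bare band. The J-band width is represented
in Ref.~\cite{MMD} by the fit $\sigma_{11}=0.67J(\Delta/J)^{1.33}$. The
order-of-magnitude conclusion of that paper thus holds for the resistance of
long chains, with the coefficient $E_a\approx0.94\,\sigma_{11}$.

The diffusion coefficient itself is not of Arrhenius form. In equilibrium the
exciton resides at a depth $\eps_0^3/4T^2$ in the band tail. This produces the
term $\Delta^4/(48JT^3)$ in $-\ln D$. It is the analogue of the $T^{-2}$ term
known for a Gaussian density of states~\cite{Bassler}.

The theorem also identifies the states that suffice for transport. The limiting
breaks are depleted up to the energy $A=\min[\Phi^{-1}(\alpha),E^*]$, and the
proof in Sec.~\ref{Upper} uses no state appreciably above it. For
$\alpha<\Phi(0)\approx0.1$ this energy is negative, so the tail states suffice.
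This agrees qualitatively with the tail regime found for short chains in
Ref.~\cite{MMD2}. In long chains $A$ rises into the band and saturates at $E^*$.

Inequality (\ref{rx}) with $s=1$ gives a finite mean resistance per unit length
at every $T>0$. The stationary transport is therefore never subdiffusive. This
suggests that the subdiffusion seen in Ref.~\cite{Barford} is a long transient.

The result has three limitations. It is proved for the continuum Hamiltonian
(\ref{H}), and on a lattice Eq.~(\ref{law}) should be used only for
$\Delta^2/J\ll T\ll\eps_0$, where the relevant traps span many sites. The
$o(\beta)$ correction, which includes the prefactor, is not determined. Finally,
the flux is stationary, so the competition with radiative decay is not described.

\section{Implications for the fast exciton-exciton annihilation}
\label{Exp}

The THIATS data were interpreted in Ref.~\cite{Scheblykin} as motion over about
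$10^4$ molecules with an activation energy of 10.5~cm$^{-1}$. We take
$\Delta=0.2J$ and a band width $4J=3000$~cm$^{-1}$, as quoted in
Ref.~\cite{MMD}. Then $\eps_0\approx55$~cm$^{-1}$, $\ell_0\approx3.7$ and
$\ln L\approx7.9$.

At 5~K these values give $\alpha\approx0.5$ and
$A\approx1.2\,\eps_0\approx65$~cm$^{-1}$. Above about 13~K one has
$\alpha>\alpha^*$, and $A=E^*\approx130$~cm$^{-1}$. These figures are only
estimates, because the corrections to (\ref{main}) are not controlled at
$\beta=4$--$16$. They nevertheless indicate that an exciton travelling this far
meets barriers six to twelve times higher than the reported activation energy,
even before its binding in the tail is counted. This supports the doubt raised
in Ref.~\cite{MMD} that 1D hopping can explain the experiment.

\section{Summary}
\label{Concl}

We have obtained the exact low-temperature exponent of exciton hopping between
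the true eigenstates of a weakly disordered chain in the continuum limit. The
resistance satisfies $T\ln R_L=F(T\ln L)+o(1)$, with $F$ expressed through the
Airy phase. In long chains it is activated with $E_a=1.001(\Delta^4/4J)^{1/3}$,
and the limiting breaks reach the energy set by the first Airy zero. Trapping in
the band tail adds the factor $\exp(-\Delta^4/48JT^3)$ to the diffusion
coefficient. Level repulsion and wave-function fluctuations are not small in
this problem, yet their net effect on the optimal-break exponent is exactly
zero.

\end{document}
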